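\documentclass[prb,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\bt}{\beta_\triangle}
\newcommand{\E}{{\cal E}}
\newcommand{\M}{{\cal M}}
\newcommand{\yh}{\hat{\bf y}}

\begin{document}

\title{Exact Flux Line Ground States in a Model of Artificially Layered Superconductors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean field ground state of flux lines with an imposed period $L_y$ is found in the lowest Landau level, with no assumption about the arrangement of the lines. Once $L_y$ exceeds a fixed multiple of the flux line spacing $a$, the ground state at every field is a uniformly strained triangular lattice, generally tilted with respect to the layers. Exactly one first order transition occurs as $\nu=(L_y/a)^2$ passes between two consecutive integers of the form $m^2+mn+n^2$, and the jump in the magnetization is calculated. The number of these transitions grows as $0.639\,\nu/\sqrt{\ln\nu}$, rather than as $\sqrt\nu$, and lattices aligned with the layers occupy a vanishing fraction of the field range. At almost every matching field the lattice also rotates, with no jump in the magnetization. The proof uses two recent theorems on the unconstrained plane.
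\end{abstract}

\maketitle

\section{Introduction}

Flux lines in a uniform superconductor form a triangular lattice. Layering introduces a second length, to which this lattice must adapt when the field lies along the layers. Thompson and Moore\cite{tm} modeled weak layering by requiring the order parameter to have a period $L_y$. They compared rectangular and centered rectangular lattices, mainly in the lowest Landau level (LLL), and found first order transitions between lattices aligned with the layers. In terms of $\nu=(L_y/a)^2$, which is proportional to the induction, these lattices are undistorted when $\nu$ is a square or three times a square.

Tilted lattices are known to compete with aligned ones. They were studied in layered superconductors by Levitov\cite{levitov} and Koshelev,\cite{koshelev} within the class of Bravais lattices. For repulsive particles on a cylinder, Tomlinson and Wilkin\cite{tw} found tilted ground states by simulation and located the transitions from a common parabolic energy. A perfect lattice fits the period whenever $\nu$ is a Loeschian number, $N=m^2+mn+n^2$. None of these studies proves that dislocated or modulated states have higher energy.

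The problem without a period has recently been solved. Using the Fourier certificate of Ref.~\onlinecite{openai}, Di Fratta and Slastikov\cite{ds1} and Cheng\cite{cheng} showed that no LLL state has a smaller Abrikosov ratio than the triangular lattice. This gives the ground state energy of the layered model at the isolated fields $\nu=N$. Cheng also proved stability on a fixed compatible torus, with a constant that degenerates as the torus grows. Di Fratta and Slastikov\cite{ds2} proved that a rapidly rotating trapped condensate forms a single crystal. For logarithmic point charges, Muratov and Simon\cite{ms} have announced that the lattice survives a deformation of a compatible box below a threshold that depends on the number of particles. They also obtain a Korn inequality when the total excess energy is small. These results do not decide the fields between matching values, where the sample is infinitely long and its excess energy is extensive.

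Here we determine the LLL ground state for all sufficiently large $\nu$, matching or not. The misfit strain turns out to be so small that no defect can repay its core energy. In the absence of defects the misfit stress can do no work, because it couples only to a winding number around the period. Combining rigidity with such a null Lagrangian is an idea from proofs of the Cauchy--Born rule for mass-spring models.\cite{cb} In our case the lattice is not given in advance and the variable is the order parameter itself.

The model and the result are stated in Section~\ref{sec:form}, and the proof occupies Sections~\ref{sec:local}--\ref{sec:ground}. The transitions, the magnetization and the shear modulus are obtained in Section~\ref{sec:gibbs}.

\section{Basic Formalism}
\label{sec:form}

The field is normal to the plane of points $z=(x,y)$. We choose units in which each flux line occupies unit area. The period is then called $L$, and the triangular lattice $\Lambda$ has spacing $a=(2/\sqrt3)^{1/2}$. The allowed order parameters are
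\begin{equation}
\Psi=\sum_p c_p\exp\left[-2\pi ipy/L-\pi(x-p/L)^2\right],
\label{psi}
\end{equation}
where $c_p$ is any bounded sequence. Let $\beta(\nu)$ be the infimum of $\langle|\Psi|^4\rangle/\langle|\Psi|^2\rangle^2$ over all such states whose spatial averages exist and are nonzero. The reduced Gibbs free energy is\cite{tm}
\begin{equation}
g=2\kappa^2(b-h)^2-\frac{(1-t-b)^2}{\beta(\nu)},\qquad
\nu=\frac{L^2}{a^2}=\frac{\sqrt3}{2}\,\frac{b}{b_0}.
\label{gibbs}
\end{equation}
Here $b\le1-t$, $h$ and $t$ are the reduced induction, applied field and temperature, and $b_0=2\pi\xi^2/L_y^2$, with $\xi$ the coherence length.

Let $\Gamma$ be a Bravais lattice with unit cell area. By a {\it lattice state} we mean the theta function $\Phi$ with simple zeros on a translate of $\Gamma$, normalized to $\langle|\Phi|^2\rangle=1$. The Fourier coefficients of $|\Phi|^2$ have moduli $e^{-\pi|G|^2/2}$, $G\in\Gamma$, so its Abrikosov ratio is
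\begin{equation}
\beta_\Gamma=\sum_{G\in\Gamma}\gamma(G),\qquad \gamma(k)=e^{-\pi|k|^2}.
\end{equation}
For $\Lambda$ this is $\bt=1.1596$. If $L\yh\in\Gamma$, a translate of $\Phi$ has the form (\ref{psi}).

\subsection{Commensurate lattices}

Take $v\in\Lambda$ with $|v|^2=Na^2$, and let $\theta_v\in[0,\pi/6]$ be its angle to the closest bond direction. Let $R_v$ rotate $v$ onto the positive $y$ axis. The lattice
\begin{equation}
\Gamma_v=AR_v\Lambda,\qquad
A=\begin{pmatrix}e^{-s}&0\\ \alpha&e^{s}\end{pmatrix},\qquad
s=\tfrac12\ln\frac{\nu}{N},
\label{lattice}
\end{equation}
contains $L\yh$ for any shear $\alpha$.

A map with singular values $e^{\pm\epsilon}$, stretching at an angle $\theta$ to a bond, multiplies $|\lambda|^2$ by $\cosh2\epsilon+\sinh2\epsilon\cos2(\theta_\lambda-\theta)$, where $\theta_\lambda$ is the polar angle of $\lambda\in\Lambda$ measured from that bond. Expanding and using the symmetry of $\Lambda$ gives the ratio $\bt+K_2\epsilon^2-K_3\epsilon^3\cos6\theta+O(\epsilon^4)$. With $t_\lambda=\pi|\lambda|^2$,
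\begin{equation}
K_2=\sum_\lambda(t_\lambda^2-2t_\lambda)e^{-t_\lambda}\approx0.953,\qquad
K_3=\tfrac13\sum_\lambda t_\lambda^3e^{-t_\lambda}\cos6\theta_\lambda\approx2.49 .
\end{equation}
For the map (\ref{lattice}), $\cosh2\epsilon=\cosh2s+\alpha^2/2$. When $|s|$ is below a fixed small $s_0$ there is therefore a unique small $\alpha$ that minimizes the ratio, and it is $O(s^2)$. From now on $\Gamma_v$ has this shear. Its ratio is
\begin{equation}
\beta_v=\bt+K_2s^2-K_3s^3\cos6\theta_v+s^4\Theta(s,\theta_v),
\label{betav}
\end{equation}
where $\Theta$ is smooth, and is even and $\pi/3$ periodic in the angle.

Let $\beta_*$ be the least $\beta_v$ with $|s|\le s_0$. Every integer $j^2+3k^2$ is Loeschian. Choosing first $j$ and then $k$ as large as possible with $j^2+3k^2\le\nu$ gives the classical bound $O(\nu^{1/4})$ on the gaps between Loeschian numbers. The best $v$ therefore has
\begin{equation}
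s=O(\nu^{-3/4}),\qquad 0\le\beta_*-\bt=O(L^{-3}).
\label{small}
\end{equation}
Two different $N$ on the same side of $\nu$, with strains $|s|<|s'|$ in this range, differ in $s^2$ by at least a constant times $|s'|/\nu$. This is much larger than $|s'|^3$. Hence only the nearest Loeschian number on each side of $\nu$ can give $\beta_*$.

Our main result is that no other state does better.

\medskip
{\it There is an absolute constant $\nu_0$ such that
\begin{equation}
\beta(\nu)=\beta_*=\min_v\beta_v\qquad\text{for all }\nu\ge\nu_0 .
\label{main}
\end{equation}
Any state which attains this value, and whose modulus has a second independent period, is a lattice state of a minimizing $\Gamma_v$.}
\medskip

Some condition is needed in the second statement, since a local disturbance does not alter a spatial average.

\subsection{Results used}

We take three results from the literature. The first two are from recent preprints, and Eq.~(\ref{main}) depends on them.

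(I) There is a real radial Schwartz function $f$ such that $\gamma-f$ and the Fourier transform $\hat f$ vanish at the nonzero points of $\Lambda$, and both are at least $c\,e^{-C|k|^2}{\rm dist}(|k|^2/a^2,\{1,2,\dots\})^2$ for some $c,C>0$. The function is constructed in Ref.~\onlinecite{openai}. The lower bound is deduced from the estimates of that work in Proposition 4.3 of Ref.~\onlinecite{cheng}.

(II) Let $\Psi\ne0$ be a bounded LLL function on the plane, and suppose $|k|^2/a^2$ is an integer throughout the support of the Fourier transform of $|\Psi|^2$. Then $\Psi$ is a multiple of a lattice state of a rotated copy of $\Lambda$.\cite{ds2}

(III) For a map $u$ from a bounded Lipschitz domain of the plane to the plane, there is a rotation $R$ with $\int|\nabla u-R|^2\le C\int{\rm dist}(\nabla u,SO(2))^2$.\cite{fjm} The constant is invariant under dilation of the domain, and is uniform for domains related by uniformly bi-Lipschitz maps.

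Below, $c$ and $C$ denote positive constants that do not depend on $L$, on the state, or on the length of the sample. We write $\varrho(z)=1+|z|$.

\section{Local Energy}
\label{sec:local}

The lattices $\Gamma_v$ show that $\beta(\nu)\le\beta_*$. For the converse it is enough to treat states on a torus $T$. Indeed, if the $c_p$ with $|p|\le p_0$ are repeated periodically, the integrals of $|\Psi|^2$ and $|\Psi|^4$ over $|x|<p_0/L$ change by amounts that stay bounded as $p_0\to\infty$. The second period of $T$ may be oblique, and by taking a multiple of it we make $T$ as long in $x$ as we wish. We shall prove that
\begin{equation}
\E=\int_T\left(|\Psi|^4-2\beta_*|\Psi|^2+\beta_*\right)\ge0,
\label{goal}
\end{equation}
with equality only for lattice states of some $\Gamma_v$. Setting $\langle|\Psi|^2\rangle=1$ then gives both parts of the result.

The states with given boundary conditions on $T$ form a finite dimensional space, so we may assume that $\Psi$ minimizes $\E$. It obeys $\Pi(|\Psi|^2\Psi)=\beta_*\Psi$, where the kernel of the LLL projector $\Pi$ has modulus $e^{-\pi|z-z'|^2/2}$. Multiply by $\varpi\Psi^*$, with $\varpi=e^{-\epsilon|z-z_0|}$, and integrate over the plane. By H\"older's inequality the commutator of $\varpi$ with $\Pi$ contributes at most $C\epsilon\int\varpi|\Psi|^4$, so
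\begin{equation}
(1-C\epsilon)\int\varpi|\Psi|^4\le\beta_*\int\varpi|\Psi|^2 .
\end{equation}
For a fixed small $\epsilon$ this bounds $\int\varpi|\Psi|^4$. Since $\Psi=\Pi\Psi$, we have $|\Psi|\le C$ everywhere.

\subsection{Duality}

We label plane waves as $e^{2\pi ik\wedge z}$, where $k\wedge z=k_xy-k_yx$. A function with the periods of a unit area lattice $\Gamma$ then contains only $k\in\Gamma$. For a Schwartz function $\phi$, let $\phi\star F$ be the result of multiplying each wave in $F$ by $\phi(k)$, and put $\tilde\phi(k)=\int\phi(k')e^{2\pi ik\wedge k'}d^2k'$. This transform is its own inverse and commutes with area preserving linear maps. For radial functions it is the ordinary Fourier transform.

The Wigner function is defined by $\Psi_1\Psi_2^*=\gamma^{1/2}\star\sigma[\Psi_1,\Psi_2]$, and we set $\sigma=\sigma[\Psi,\Psi]$. It is a distribution, but it depends on the states almost locally. To see this, use $\Psi=\Pi\Psi$ to expand each state in Gaussian packets. For packets at $z_1$ and $z_2$ the Wigner function is $2\exp[-2\pi|z-(z_1+z_2)/2|^2]$ times a plane wave with $|k|=|z_1-z_2|$. Integration by parts then gives, for every $n$,
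\begin{equation}
\big|\phi\star\sigma[\Psi_1,\Psi_2](z)\big|\le C_n\prod_{i=1,2}\int\varrho(z'-z)^{-n}|\Psi_i(z')|\,d^2z' ,
\label{local}
\end{equation}
where $C_n$ involves finitely many Schwartz norms of $\phi$. For bounded $\Psi$ the same argument bounds $|\int\sigma F|$ by the $L^1$ norms of $F$ and its derivatives up to fourth order.

For even $\phi$ and a weight $\omega(x)$ define
\begin{equation}
B_\phi[\omega]=\int_Td^2z\,\omega(x)\int d^2r\,\tilde\phi(r)\,\sigma(z+r/2)\,\sigma(z-r/2).
\end{equation}
Then $B_\gamma[1]=\int_T|\Psi|^4$. The localized energy
\begin{equation}
\E[\omega]=B_\gamma[\omega]-\beta_*\,\mu[\omega],\qquad \mu[\omega]=\int_T\omega\,(2\sigma-1),
\end{equation}
is linear in $\omega$, and $\E[1]=\E$.

For the state (\ref{psi}), $\sigma=2^{-1/2}\sum_{p,q}c_pc_q^*\,e^{-2\pi i(p-q)y/L}\,\delta(x-\frac{p+q}{2L})$. Substitution gives
\begin{equation}
B_\phi[\omega]=\frac L2\sum_{p+p'=q+q'}\omega\Big(\frac{p+p'}{2L}\Big)
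H_\phi\Big(\frac{p-q'}L,\frac{p-q}L\Big)\,c_pc_{p'}c_q^*c_{q'}^* ,
\end{equation}
where the argument of $\omega$ runs over one period and $H_\phi(X,Y)=\int\phi(Y,k)e^{-2\pi iXk}dk$. Now $H_{\tilde\phi}(X,Y)=H_\phi(Y,X)$, so exchanging $q$ and $q'$ shows that
\begin{equation}
B_\phi[\omega]=B_{\tilde\phi}[\omega].
\label{dual}
\end{equation}
For $\omega=1$ this is the known self-duality of the LLL.\cite{haldane,cheng} We need the fact that it holds for any weight.

\subsection{Cutoffs}

Let $0\le\chi(x)\le1$ be locally constant outside $n$ intervals with lengths between $\ell$ and $2\ell$, on which its $j$th derivative is $O(\ell^{-j})$. Put $E=nL/\ell$ and $Q_\phi(F)=\int_TF\,(\phi\star F)$. Then
\begin{align}
B_\phi[\chi^2]&=Q_\phi(\chi\sigma)+O(E)
=Q_\phi\big(\chi(\sigma-1)\big)+\phi(0)\mu[\chi^2]+O(E),\label{cut1}\\
\int_T&\big|\phi\star(\chi\sigma)-\chi\,(\phi\star\sigma)\big|^2=O(E).\label{cut2}
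\end{align}
The second relation holds also for $\sigma-1$, and for $\phi$ that are not even.

These are the usual localization estimates. By Taylor's formula $\chi(x)^2-\chi(x+r_x/2)\chi(x-r_x/2)$ and its derivatives are $O(\varrho(r)^2/\ell^2)$. For even $\phi$, the function $\phi\star\chi-\phi(0)\chi$ and its derivatives are $O(\ell^{-2})$. The commutator in (\ref{cut2}) is $O(\ell^{-1})$. Each of these errors decays rapidly away from a region of area $O(nL\ell)$, and the bound on $\int\sigma F$ converts them to $O(E)$.

\section{Rigidity of the Lattice}
\label{sec:rigid}

In this section $A$ is any area preserving map close to the identity, and $\phi_A(k)=\phi(A^{-1}k)$. Let $\M_A$ be the set of lattice states of the lattices $AR\Lambda$, with $R$ an arbitrary rotation. It is a compact four dimensional manifold, whose coordinates are an angle, a position and a phase. We measure distance near a point $z$ by
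\begin{equation}
\|F\|_z=\sup_{z'}\,\varrho(z'-z)^{-7}|F(z')| .
\end{equation}
Let $D_A(z)$ be the distance from $\Psi$ to $\M_A$, and let $d_\Gamma(z)$ be its distance to the lattice states of one given lattice $\Gamma$. Both are bounded, and both change by at most a constant factor when $z$ moves a unit distance.

We use two elementary properties of lattice states, in the symmetric gauge centered at $z$. Since the zeros are simple, the lattice, position and phase are Lipschitz functions of the restriction of the state to $|z'-z|\le3$. Differentiating the theta series shows that first and second derivatives with respect to these parameters grow at most as $\varrho(z'-z)^2$ and $\varrho(z'-z)^4$.

\subsection{Local order}

Put $W=\gamma-f+\hat f\ge0$. Poisson summation gives $\sum_\Lambda W=\bt$, and only the origin contributes, so $W(0)=\bt$. By (I) we have $W\ge w^2$ for
\begin{equation}
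w(k)=c\,e^{-C|k|^2}\,|k|^{-2}\sin(\pi|k|^2/a^2).
\end{equation}
The residual $r_A=w_A\star(\sigma-1)$ vanishes for the states of $\M_A$. We show that it controls the distance to them.

{\it For every $\tau>0$ there is a $C_\tau$ such that, for $A$ close enough to the identity,}
\begin{equation}
D_A(z)^2\le\int\varrho(z'-z)^{-6}\left[C_\tau\,r_A(z')^2+\tau D_A(z')^2\right]d^2z' .
\label{order}
\end{equation}

Suppose this is false. Then there are uniformly bounded LLL functions $\Psi_j$ and maps $A_j\to1$ that violate it at $z=0$ with $C_\tau=j$. Let $\epsilon_j=D_{A_j}(0)$, and let $\Phi_j\in\M_{A_j}$ be the best fit at the origin. A subsequence of the $\Psi_j$ converges locally uniformly. By (\ref{local}) the limit satisfies $w\star(\sigma-1)=0$. Since $w(0)\ne0$, result (II) places the limit in $\M_1$. Hence $\epsilon_j\to0$, and we may assume $\Phi_j\to\Phi\in\M_1$.

The violation of (\ref{order}) also gives $D_{A_j}(z)\le C\epsilon_j\varrho(z)^3$, with $C$ depending on $\tau$. Join the origin to $z$ by unit steps. The best fits at consecutive steps differ in their parameters by $O(\epsilon_j\varrho(z)^3)$, and so in their values at $z$ by $O(\epsilon_j\varrho(z)^5)$. Adding the steps gives $|\Psi_j-\Phi_j|\le C\epsilon_j\varrho^6$.

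A subsequence of $(\Psi_j-\Phi_j)/\epsilon_j$ therefore converges in $\|\cdot\|_0$ to an LLL function $\psi$ of polynomial growth. Since $r_{A_j}/\epsilon_j\to0$ locally in $L^2$, Eq.~(\ref{local}) gives $w\star{\rm Re}\,\sigma[\psi,\Phi]=0$. It suffices to show that $\psi$ is tangent to $\M_1$. Moving $\Phi_j$ along $\M_{A_j}$ in the corresponding direction would then reduce the distance to $o(\epsilon_j)$, which is a contradiction.

Rotate so that $\Phi$ has lattice $\Lambda$. The Fourier transform $U(k)$ of $\sigma[\psi,\Phi]$ is a distribution that determines $\psi$. It is the overlap of $\psi$ with the magnetic translate of $\Phi$ by $k$. Put $V(k)=U(-k)^*$, so that $w\,(U+V)=0$. Since $\Phi$ is an eigenfunction of the magnetic translations by $G\in\Lambda$, their composition law gives
\begin{equation}
U(k+G)=e_G\,e^{i\pi G\wedge k}U(k),\qquad V(k+G)=e_G\,e^{-i\pi G\wedge k}V(k),
\end{equation}
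with $|e_G|=1$. Reversing the field exchanges the two signs, which has no effect on what follows.

A point $k_0\notin\Lambda$ is closer than $a$ to all three corners $G_i$ of a lattice triangle containing it. As $w\ne0$ for $|k|<a$, we have $U+e^{2\pi iG_i\wedge k}V=0$ near $k_0$ for $i=1,2,3$. The three exponentials can agree at $k_0$ only if $k_0\in\Lambda$. Thus $U$ and $V$ are supported on $\Lambda$, and are determined by their parts at the origin, where $V=-U$.

For $|G|=a$ the simple zero of $w$ now gives $(2G\cdot k+|k|^2)\sin(\pi G\wedge k)\,U=0$ near the origin. Combining $G$ with $-G$ yields $(G\cdot k)(G\wedge k)U=0$. The three bond directions then give
\begin{equation}
(k_x^2-k_y^2)\,U=k_xk_y\,U=0 .
\end{equation}
So $U$ is a combination of the delta function, its two first derivatives and its Laplacian. The condition $V=-U$ leaves four real parameters. The tangent space of $\M_1$ consists of solutions and has dimension four, so it contains $\psi$. This proves (\ref{order}).

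Multiply (\ref{order}) by $\chi^2$ and integrate over $T$. We use $\chi(x)^2\le2\chi(x')^2+2[\chi(x)-\chi(x')]^2$, where the last term contributes $O(E)$. For a fixed small $\tau$ this gives $\int\chi^2D_A^2\le C\int\chi^2r_A^2+CE$. On the other hand $B_{\gamma_A}=B_{W_A}$ by (\ref{dual}), and $W_A\ge w_A^2$. Equations (\ref{cut1}) and (\ref{cut2}) therefore yield
\begin{equation}
B_{\gamma_A}[\chi^2]-\bt\,\mu[\chi^2]\ \ge\ c\int_T\chi^2D_A^2-CE .
\label{coercive}
\end{equation}

\subsection{Orientation}

A {\it cell} $Z$ is a piece $x_0<x<x_0+L$ of the torus. Good local order in a cell fixes both the orientation and the lattice vector that spans the period.

{\it If $I=\int_ZD_A^2$ is below a small constant, there are a rotation $R$ and a vector $v\in\Lambda$ with}
\begin{equation}
\int_Zd_{AR\Lambda}^2+|ARv-L\yh|^2\le CI .
\label{orient}
\end{equation}

To prove this, note first that $D_A\le C\sqrt I$ on the cell. The best fit at $z$ has zeros $a_z+AR_z\Lambda$, which the map $z'\mapsto R_z^{-1}A^{-1}(z'-a_z)$ sends onto $\Lambda$. The maps of neighboring points agree locally to $O(D_A)$, up to a rigid motion preserving $\Lambda$. These motions form a discrete group. The maps can therefore be chosen consistently on the simply connected strip obtained by unrolling the cell.

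A periodic partition of unity on the unit scale joins them into one map $u$, with $|\nabla u\,A-R_z^{-1}|\le CD_A(z)$. By discreteness, $u(z+L\yh)$ is the image of $u(z)$ under one fixed rigid motion preserving $\Lambda$.

Apply (III) to $u\circ A$ over two periods of the strip. This gives a rotation $R$ with $\int|\nabla u\,A-R^{-1}|^2\le CI$. Comparing the two periods shows that the rigid motion has no rotational part. Hence $u(z+L\yh)=u(z)+v$ with $v\in\Lambda$. From $\int_Z\partial_yu=Lv$ and the Schwarz inequality, $|v-R^{-1}A^{-1}L\yh|\le C\sqrt I$. Finally, turning the best fit about $z$ gives $d_{AR\Lambda}(z)\le D_A(z)+C|R_z-R|$. This proves (\ref{orient}).

\section{Ground State}
\label{sec:ground}

Take $\ell=L^{3/2}$ and divide the $x$ axis into slabs of width between $\ell$ and $2\ell$. Fix a small constant $\delta_0$. Call a slab {\it defective} if the integral of $D_1^2$ over it exceeds $\delta_0$, and let $n_d$ be the number of such slabs. Remove each defective slab together with two slabs on either side. The connected pieces that remain will be called {\it runs}.

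For each run $J$ take a cutoff $\chi_J$ that equals one on $J$ and falls to zero across the adjoining slab at each end. Using a sine and a cosine in these slabs, we complete the set to a partition $\chi_0^2+\sum_J\chi_J^2=1$. Then $\E=\E[\chi_0^2]+\sum_J\E[\chi_J^2]$, and all the errors $E$ add up to $O(n_dL^{-1/2})$. If $n_d=0$ there is a single run, with $\chi_J=1$ and $E=0$.

The function $\chi_0$ equals one on the defective slabs, and its support has area $O(n_dL\ell)$. Equation (\ref{coercive}) with $A=1$, together with (\ref{small}), gives
\begin{equation}
\E[\chi_0^2]\ge n_d\left[c\delta_0-C(\beta_*-\bt)L\ell-CL/\ell\right]\ge n_d\left[c\delta_0-CL^{-1/2}\right].
\label{defect}
\end{equation}
We now consider one run, and drop the index $J$.

\subsection{The lattice of a run}

Every cell meeting the support of $\chi$ has $\int_ZD_1^2\le2\delta_0$, so (\ref{orient}) assigns a pair $(R,v)$ to it. Two cells that overlap by half share an area $L^2/2$. Their rotations must then agree to $O(\sqrt{\delta_0}/L)$, modulo $\pi/3$. Their vectors $v$ consequently agree to $O(\sqrt{\delta_0})$, and so are equal.

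The whole run thus has a single $v$, with $s=O(\sqrt{\delta_0}/L)$. Let $A$ and $\Gamma=\Gamma_v$ be given by (\ref{lattice}). Each lattice $R\Lambda$ is within $O(\sqrt{\delta_0}/L)$ of $\Gamma$, so in every one of these cells
\begin{equation}
\int_Zd_\Gamma^2\le C\delta_0 .
\label{close}
\end{equation}

Since $D_A\le d_\Gamma$, we can apply (\ref{orient}) again with this $A$, obtaining a pair $(R',v')$. By (\ref{close}) we may take $R'=R_v+O(\sqrt{\delta_0}/L)$. Since $AR_vv=L\yh$ exactly, this forces $v'=v$. The second term of (\ref{orient}) then gives $L^2|R'-R_v|^2\le C\int_ZD_A^2$. Hence $\int_Zd_\Gamma^2\le C\int_ZD_A^2$.

We sum this over cells. The cutoff varies only in $O(\ell/L)$ of them, and by $O(L/\ell)$ in each. With (\ref{coercive}) we obtain
\begin{equation}
B_{\gamma_A}[\chi^2]-\bt\,\mu[\chi^2]\ge c\,S-CE,\qquad S=\int_T\chi^2d_\Gamma^2 .
\label{korn}
\end{equation}

\subsection{The misfit stress}

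The true energy contains $\gamma$ rather than $\gamma_A$. Let $\eta(k)$ be smooth and radial, equal to one near the origin and zero for $|k|\ge1/2$. Put
\begin{equation}
\phi=\gamma-\gamma_A-(\beta_v-\bt)\eta^2 .
\label{phi}
\end{equation}
All Schwartz norms of $\phi$ are $O(s)$. We show that its contribution has no part linear in the distortion:
\begin{equation}
\big|B_\phi[\chi^2]\big|\le C|s|\,(S+E).
\label{stress}
\end{equation}

Define the stress of a test function by $T_{ij}[\phi]=\sum_{G\in\Gamma}G_i\,\partial_j\phi(G)$. By sixfold symmetry, any radial function composed with $A^{-1}$ has stress proportional to $\delta_{ij}$. Also $T_{xy}[\gamma]=0$, because $\beta_v$ is stationary in the shear $\alpha$. The function (\ref{phi}) therefore has $\sum_\Gamma\phi=0$ and $T_{xy}[\phi]=0$. Its other three stress components are removed by two kinds of function.

The first is $Y=[(1-2\pi|k|^2)\gamma]_A$. It satisfies $\tilde Y=-Y$, so $B_Y=0$ by (\ref{dual}) and $\sum_\Gamma Y=0$ by Poisson summation. Its stress is $\delta_{ij}\sum_\lambda t_\lambda(2t_\lambda-3)e^{-t_\lambda}$. This is nonzero, since $t_\lambda>3$ for $\lambda\ne0$.

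The second is $j_G(k)=(k-G)_x\,\eta(k-G)^2+(k\to-k)$, where $G$ is one of two shortest basis vectors $G_1,G_2$ of $\Gamma$. It vanishes on $\Gamma$ and has stress $2G_i\delta_{jx}$. To estimate it, introduce the Bragg amplitude
\begin{equation}
F=e^{-2\pi iG\wedge z}\;\eta(\,\cdot-G)\star\sigma=|F|e^{i\vartheta}.
\end{equation}
This is periodic in $y$, because $L\yh\in\Gamma$. For a lattice state of $\Gamma$ it is a constant of modulus one. By (\ref{local}), $|F|=1+O(d_\Gamma)$ and $\nabla F=O(d_\Gamma)$. Equations (\ref{cut1}) and (\ref{cut2}), with an integration by parts in $y$, give
\begin{equation}
B_{j_G}[\chi^2]=\frac1\pi\int_T\chi^2|F|^2\,\partial_y\vartheta+O(S+E).
\end{equation}
By (\ref{close}), $F$ has no zeros in the cells of the run, so the winding number of $\vartheta$ around the period does not depend on $x$. Averaged over a cell it is at most $CL^{-1}\int_Zd_\Gamma\le C\sqrt{\delta_0}$ in magnitude, and it is therefore zero. We may then replace $|F|^2$ by $|F|^2-1$. This shows that $|B_{j_G}[\chi^2]|\le C(S+E)$.

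Subtracting $O(s)$ multiples of $Y$, $j_{G_1}$ and $j_{G_2}$ from $\phi$ leaves an even function $\phi_0$ of size $O(s)$, with $\sum_\Gamma\phi_0=0$ and $T[\phi_0]=0$. It remains to prove (\ref{stress}) for $\phi_0$.

Call a Schwartz function {\it flat} if it vanishes on $\Gamma$ together with its gradient. A flat function of size $O(s)$ is bounded in modulus by $|s|\sum_{i=1,2}|\zeta_i|^2$, where $\zeta_i=(1-e^{2\pi ik\wedge G_i})\zeta$ and $\zeta$ is a fixed Schwartz function. Since $\zeta_i$ vanishes on $\Gamma$, Eq.~(\ref{local}) gives $\zeta_i\star\sigma=O(d_\Gamma)$. By (\ref{cut1}) and (\ref{cut2}), every even flat function of size $O(s)$ obeys (\ref{stress}).

Now set
\begin{equation}
\phi_1(k)=\sum_{G\in\Gamma}\eta(k-G)\left[\phi_0(G)+(k-G)\cdot\nabla\phi_0(G)\right],
\end{equation}
so that $\phi_0-\phi_1$ is flat. Its transform is
\begin{equation}
\tilde\phi_1=\tilde\eta\sum_G\phi_0(G)\,e^{2\pi ik\wedge G}
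+\sum_{j=x,y}\widetilde{k_j\eta}\;\sum_G\partial_j\phi_0(G)\,e^{2\pi ik\wedge G}.
\end{equation}
At $k\in\Gamma$ the values and gradients of the sums over $G$ are given by $\sum\phi_0(G)$, $\sum G\phi_0(G)$, $\sum\nabla\phi_0(G)$ and $T[\phi_0]$. The first and last vanish by construction, and the other two vanish because $\phi_0$ is even. So $\tilde\phi_1$ is flat as well. By duality $B_{\phi_0}=B_{\phi_0-\phi_1}+B_{\tilde\phi_1}$, and (\ref{stress}) follows.

\subsection{Total energy}

With the weight $\chi^2$ understood, the energy of the run is
\begin{equation}
\E[\chi^2]=(B_{\gamma_A}-\bt\mu)+(\beta_*-\bt)(B_{\eta^2}-\mu)+(\beta_v-\beta_*)B_{\eta^2}+B_\phi .
\end{equation}
Since $\beta_v\ge\beta_*\ge\bt$, Eq.~(\ref{cut1}) shows that the second and third terms are at least $-CE$. Equations (\ref{korn}) and (\ref{stress}) then give $\E[\chi^2]\ge(c-C|s|)S-CE$, where $s=O(1/L)$. Adding all the runs to (\ref{defect}), we find for large $L$
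\begin{equation}
\E\ \ge\ c\,n_d+c\sum_J\int_T\chi_J^2\,d_{\Gamma_J}^2 ,
\end{equation}
where $\Gamma_J$ is the lattice of the run $J$. This proves (\ref{goal}) for a torus of any length.

A state with $\E=0$ is a minimizer, so the estimate applies to it. It has $n_d=0$ and $d_\Gamma=0$, and is thus a lattice state of some $\Gamma_v$, necessarily with $\beta_v=\beta_*$. The proof of the main result is complete.

\section{Gibbs Free Energy}
\label{sec:gibbs}

We now minimize (\ref{gibbs}) at fixed applied field. Assume that $P=2\kappa^2-1/\bt$ is positive, and let $\bar b=[2\kappa^2h-(1-t)/\bt]/P$ be the induction of the unlayered system. Apart from a term independent of $b$,
\begin{equation}
g=P(b-\bar b)^2+(1-t-b)^2\left[\frac1\bt-\frac1{\beta(\nu)}\right].
\label{g2}
\end{equation}
We take $\nu$ large, and keep $\bar b/(1-t)$ below a fixed number less than one.

The second term of (\ref{g2}) is never negative,\cite{ds1,cheng} and it vanishes at the matching fields $b_N=2Nb_0/\sqrt3$. Suppose $\bar b$ lies between consecutive matching fields $b_N<b_{N'}$. The equilibrium induction then lies between them too, since both terms are at least as large outside this interval as at its nearer end.

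In this interval $\beta(\nu)$ is the smaller of two smooth branches. To identify them, note that the symmetries of $\Theta$ give $|\partial_\theta\Theta|\le C|\sin6\theta|$. Equation (\ref{betav}) then gives
\begin{equation}
\partial\beta_v/\partial\theta_v=6K_3s^3\sin6\theta_v\,[1+O(s)] .
\label{select}
\end{equation}
The branch $N$ has $s>0$ and takes the smallest angle $\theta_v$ available for that norm. The branch $N'$ has $s<0$ and takes the largest. Each branch is a single lattice, up to reflection.

On the branch $N$ the second term of (\ref{g2}) has a double zero at $b_N$. Its second derivative is $2M[1+O(\nu^{-3/4})]$, where
\begin{equation}
M=\frac{K_2\,(1-t-\bar b)^2}{4\bt^2\,\bar b^2}.
\end{equation}
The branch therefore has a unique minimum, with
\begin{equation}
b-\bar b=\frac{M}{P+M}(b_N-\bar b),\qquad g=\frac{PM}{P+M}(b_N-\bar b)^2,
\label{branch}
\end{equation}
up to relative errors $O(\nu^{-3/4})$. The same holds for the minimum $b'$ of the branch $N'$.

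The difference of the two minimum energies has derivative $2P(b'-b)>0$ with respect to $\bar b$, and it changes sign between $b_N$ and $b_{N'}$. There is thus exactly one transition in the interval. To leading order it lies at the midpoint, and the induction jumps there by
\begin{equation}
\Delta b=\frac{2b_0}{\sqrt3}\,(N'-N)\,\frac{M}{P+M}\left[1+O(\nu^{-3/4})\right].
\label{jump}
\end{equation}

The number of Loeschian numbers below $\nu$ is asymptotically $0.639\,\nu/\sqrt{\ln\nu}$,\cite{moree} and this is also the number of first order transitions between $\nu_0$ and $\nu$. The aligned lattices alone give only $(1+1/\sqrt3)\sqrt\nu$. Their matching values are separated by gaps of order $\sqrt\nu$, which accounts for the law $\Delta b\propto h^{1/2}$ found in Ref.~\onlinecite{tm} at low fields, where $M\gg P$. In equilibrium the factor $N'-N$ is at most of order $\nu^{1/4}$, and its mean is $1.57\sqrt{\ln\nu}$.

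The lattice $\Gamma_v$ is aligned with the layers only if $v$ lies on a mirror line of $\Lambda$, so that $N$ is a square or three times a square. There are $O(\sqrt\nu)$ such numbers below $\nu$, and each controls an interval of length $O(\nu^{1/4})$. The aligned lattices are therefore the ground state on a fraction $O(\nu^{-1/4})$ of the field range.

\subsection{Reorientation at the matching fields}

Equation (\ref{select}) implies a second kind of transition. Suppose the vectors of norm $N$ have more than one angle, as happens for $N=49j^2$ with $(m,n)=(7j,0)$ and $(5j,3j)$. As the field rises through $b_N$, the strain changes sign and the lattice switches from the largest angle to the smallest. The two branches differ first at order $s^3$. The magnetization and its slope are therefore continuous, and the jump is in $\partial^3g/\partial h^3$.

This is the typical case. The number of vectors with Loeschian norm $N$ is $6\prod(1+e_p)$, where $e_p$ is the exponent in $N$ of each prime $p\equiv1\pmod3$. One angle accounts for at most twelve vectors, so two distinct primes of this kind suffice. Every other Loeschian number has the form $j^2$, $3j^2$, $pj^2$ or $3pj^2$, and there are only $O(\nu/\ln\nu)$ of these below $\nu$. A reorientation thus occurs at a fraction of the matching fields that tends to one.

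\subsection{Shear modulus}

As in Ref.~\onlinecite{tm}, we take $c_{66}$ to be proportional to the second derivative of $-(1-t-b)^2/\beta_\Gamma$ with respect to a shear angle. This is a smooth function of $\Gamma$, and for the triangular lattice it does not depend on orientation. At a given induction, the relative departure of $c_{66}$ from its bulk value is therefore $O(s)=O(\nu^{-3/4})$, and it vanishes at every $b_N$. By comparison, the strains in the aligned sequence reach order $\nu^{-1/2}$.

\section{Conclusion}

Given the two planar results (I) and (II), we have solved the LLL model of Thompson and Moore over all order parameters, for every field with $\nu\ge\nu_0$. Dislocations, grain boundaries and modulations never lower the energy. The ground state is the strained triangular lattice (\ref{lattice}), and its energy is given exactly by (\ref{main}). The magnetization jumps once between consecutive Loeschian numbers, by the amount (\ref{jump}), and at almost every matching field the lattice also rotates.

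The constant in (\ref{order}) comes from a compactness argument, so we have no numerical value for $\nu_0$, and narrow periods remain open between the matching fields. We have not treated the London limit or a layer potential of finite strength. Such a potential is expected to favor aligned lattices.\cite{tm} The present result shows that, for wide periods, an equilibrium sequence of aligned lattices cannot be produced by the periodicity alone.

\end{document}
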